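\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf Sharp dimension dependence in online covariance estimation for stochastic gradient descent under Markovian sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the limiting covariance of averaged Stochastic Gradient Descent (SGD) can be estimated from one trajectory when the data follow a state-dependent Markov chain and the dimension $d$ may grow with the number $n$ of iterations. For step sizes proportional to $k^{-a}$, $1/2<a<1$, we construct an online estimator with operator-norm error $O\big(\sqrt{\log(e+d\wedge n)}\,n^{-(1-a)/2}\big)$. The bound of Roy and Balasubramanian for batch means is of order $\sqrt d\,n^{-(1-a)/4}$. We prove that the new rate is optimal, including its logarithm. More generally, when the gradient noise has effective rank $r$ and $T=n^{1-a}$, the minimax relative error is of order
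\[
\min\Big\{1,\ \sqrt{(r/T)\log\big(e+(d\wedge T)/r\big)}+r\,n^{-a/2}\Big\}.
\]
This holds for all $n,d,r$, apart from a polylogarithmic window of values of $r$ at the single exponent $a=2/3$. The noise covariance may be singular. We also find the minimax rate for mean fields that are not gradients, once $d$ is at least logarithmic in $n$.
\end{abstract}

\section{Introduction}
Consider the minimization of a strongly convex function $f$ on $\R^d$ through noisy gradients $\nabla F(\theta,x)$. Given a data stream $\{x_k\}_k$, SGD computes
\begin{equation}\label{eq:sgd0}
\theta_k=\theta_{k-1}-\eta_k\nabla F(\theta_{k-1},x_k),\qquad \eta_k=\eta_0k^{-a},\quad \tfrac12<a<1 .
\end{equation}
The average $\bar\theta_n$ of the iterates satisfies
\[
\sqrt n(\bar\theta_n-\theta^*)\overset{d}{\to}N(0,\Sigma),\qquad \Sigma=A^{-1}SA^{-\top},
\]
both for independent data \citep{PJ} and for state-dependent Markovian data \citep{Liang}. Here $\theta^*$ is the minimizer, $A=\nabla^2f(\theta^*)$, and $S$ is the long-run covariance of the gradient noise. A confidence region for $\theta^*$ needs an estimate of $\Sigma$, preferably one computed online from the iterates alone.

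For state-dependent data, \citet[Theorem 2.1]{RB} bound the expected operator-norm error of the online batch-means estimator. With their best batch sizes and $d\le n^{(1-a)/2}$, the bound is
\begin{equation}\label{eq:old}
\sqrt d\,n^{-(1-a)/4}+\sqrt{d\log n}\;n^{-a/4}.
\end{equation}
They ask for a faster rate, and for an online estimator whose error on functionals is polylogarithmic in $d$. For independent data the best exponent of $n$ is now known to be $(1-a)/2$ \citep{NH}. To our knowledge the best dependence on $d$ is unknown even for independent data. This paper addresses the following question.
\begin{quote}
What is the optimal error for estimating $\Sigma$ from a Markovian SGD trajectory, jointly in the number of iterations, the dimension, and the effective rank of the noise?
\end{quote}

\subsection{SGD under Markovian Sampling}
We allow a general update direction $G$, which is $\nabla F$ in \eqref{eq:sgd0}:
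\begin{equation}\label{eq:sgd}
x_k\sim P_{\theta_{k-1}}(x_{k-1},\cdot),\qquad \theta_k=\theta_{k-1}-\eta_kG(\theta_{k-1},x_k).
\end{equation}
The kernel $P_\theta$ has stationary law $\pi_\theta$. The mean field is $h(\theta)=\int G(\theta,x)\pi_\theta(dx)$ and the noise is $\xi_\theta(x)=G(\theta,x)-h(\theta)$. The matrix $A$ is the Jacobian of $h$ at its zero $\theta^*$. It is symmetric when $h=\nabla f$, which is the setting of \citet{RB}.

Put $\tau_k=\eta_1+\dots+\eta_k$. On the time scale $\tau_k$, the rescaled errors $(\theta_k-\theta^*)/\sqrt{\eta_k}$ resemble an Ornstein--Uhlenbeck process observed for a time of order $T=n^{1-a}$. Its autocovariance at lag $u$ is $e^{-uA}\Gamma$, where
\begin{equation}\label{eq:pop}
\Gamma=\int_0^\infty e^{-uA}Se^{-uA^\top}du,\qquad A\Gamma+\Gamma A^\top=S,\qquad \Sigma=\Psi+\Psi^\top\ \text{ with }\ \Psi=A^{-1}\Gamma .
\end{equation}
There are two ways to estimate $\Psi$. One can integrate the sample autocovariances over a long window, which inflates the variance by the window length. Or one can estimate $\Phi=e^{-A}$ by regression and extrapolate from a window of length one, which is unstable where $\Gamma$ is small. Our estimator uses regression in the directions where $\Gamma$ is large, and the long window elsewhere.

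\subsection{Motivating Application}
In strategic classification, agents adjust their features in response to the deployed classifier, so the training data form a Markov chain controlled by $\theta$ \citep{LW}. With many correlated features, $d$ is large while $S$ has a few large eigenvalues and many tiny ones. A useful guarantee should then depend on the effective rank $\tr S/\|S\|$, depend only weakly on $d$, and need no lower bound on the spectrum of $S$. The response of the agents can also make $A$ nonsymmetric.

\subsection{Our Contributions}
\noindent\textbf{Informal Statement.} \textit{Fix the constants in the smoothness, drift and ergodicity conditions.
\begin{enumerate}
\item[(i)] For symmetric $A$, the minimax value of $\E\|\hat\Sigma_n-\Sigma\|$ is of order $\sqrt{\log(e+d\wedge n)}\,n^{-(1-a)/2}$, and an online estimator attains it.
\item[(ii)] For symmetric $A$ and effective rank $r$, the minimax relative error is of order $\sqrt{(r/T)\log(e+(d\wedge T)/r)}+rn^{-a/2}$, capped at one.
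\item[(iii)] For general $A$ and $d\ge\log(e+T/r)$, the same holds with $d\wedge T$ replaced by $T$.
\end{enumerate}}

Compared with \eqref{eq:old}, part (i) doubles the exponent of $n$, replaces $\sqrt d$ by at most $\sqrt{\log(e+d)}$, and puts no restriction on $d$. It controls $v^\top\Sigma w$ for all unit vectors $v,w$ at once, so it answers both questions of \citet{RB} in their setting. The proofs rest on three points.
\begin{itemize}
\item The variance of the symmetric regression is governed by the entropy $\sum_i\gamma_i\log(e+\|\Gamma\|/\gamma_i)$ of the eigenvalues of $\Gamma$ (Lemma~\ref{lem:reg}). This is the source of the logarithm.
\item We bound operator norms of quadratic statistics of the controlled chain without extra logarithms, using only eight moments of the drift function (Lemmas~\ref{lem:bracket} and~\ref{lem:mart}).
\item The lower bound for the first term hides a perturbation in a small block whose stationary covariance is a Cauchy matrix. The lower bound for $rn^{-a/2}$ uses the state dependence of the chain.
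\end{itemize}

\subsection{Prior works on inference for SGD}
For independent data, \citet{Chen} and \citet{ZCW} obtain the rate $n^{-(1-a)/4}$ for batch means, and \citet{Jiang} extend it to nonsmooth problems. \citet{Sam} treat projections in linear stochastic approximation with Markovian noise, at the rate $n^{-1/8}$ up to logarithms.

The closest works are \citet{Wei} and \citet{NH}, both for independent data and with rates stated in $n$ alone. \citet{Wei} reach $n^{-(1-a)/2}\sqrt{\log n}$ with a debiased long-window estimator. \citet{NH} reach $n^{-(1-a)/2}$ by regressing increments on iterates, and give a matching two-point lower bound; see also \citet{BNS}. Thus the exponent of $n$ and both basic estimators come from earlier work. What we add is their spectral combination, the sharp dependence on $d$ and $r$, and the treatment of state-dependent data. Our lower bound shows that the factor $\sqrt{\log n}$ is unavoidable in any dimension-free guarantee.

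Flat lag windows and autoregressive corrections are classical in time series \citep{PR,AM}. Effective-rank bounds for sample covariances are due to \citet{KL}. The variational method that we use for operator norms is that of \citet{CG} and \citet{Zhi}; \citet{NAI} and \citet{CR} apply it to dependent data. The Poisson decomposition of the noise and the shifted iterates in Lemma~\ref{lem:lin} follow \citet{AMP}, \citet{Liang} and \citet{RB}.

\section{Main Results}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_*$ for the nuclear norm, and $\|\cdot\|_q$ for the $L^q$ norm of a random scalar or vector. For a signed measure $\nu$, put $\|\nu\|_W=\int W\,d|\nu|$. The assumptions below hold for all $\theta,\theta'$ in a set $\Theta\subseteq\R^d$ that contains $\theta^*$ and the iterates. The choice $\Theta=\R^d$ is allowed.

\begin{assumption}\label{as:h}
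There is a matrix $A$ with $A+A^\top\succeq2\mu I$, $\mu>0$, and $\|A\|\le K$ such that, with $\Delta=\theta-\theta^*$,
\[
\langle h(\theta),\Delta\rangle\ge\mu|\Delta|^2,\qquad |h(\theta)|\le K|\Delta|,\qquad |h(\theta)-A\Delta|\le K|\Delta|^2 .
\]
\end{assumption}

\begin{assumption}\label{as:P}
There are a function $V\ge1$ and $\rho\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] $P_\theta V^8\le\rho V^8+K$, and the starting point satisfies $V(x_0)+|\theta_0-\theta^*|\le K$.
\item[(b)] $|\xi_\theta|\le KV$ and $|\xi_\theta-\xi_{\theta'}|\le K|\theta-\theta'|V$.
\item[(c)] For $W\in\{V,V^2\}$, all $x$ and all $j\ge0$,
\[
\|P_\theta^j(x,\cdot)-\pi_\theta\|_W\le K\rho^jW(x),\qquad \|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_W\le K|\theta-\theta'|W(x).
\]
\end{enumerate}
\end{assumption}

Let $u_\theta=\sum_{j\ge0}P_\theta^j\xi_\theta$ be the solution of the Poisson equation. The long-run covariance of the noise is
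\[
S=\pi_{\theta^*}\mathcal C_{\theta^*},\qquad\text{where}\quad \mathcal C_\theta=P_\theta(u_\theta u_\theta^\top)-(P_\theta u_\theta)(P_\theta u_\theta)^\top .
\]

\begin{assumption}\label{as:r}
For a given $r\in[1,d]$, we have $\|S\|\le K_0/r$.
\end{assumption}

The constants in $\lesssim$ and $\asymp$ depend only on $a,\eta_0,\mu,K,K_0,\rho$. In particular, they do not depend on $n,d,r$.

\begin{remark}[On Assumption~\ref{as:r}]
Assumption~\ref{as:P} bounds $\tr S$ by a constant that depends on $K$ and $\rho$. So for $r=1$ and large $K_0$, Assumption~\ref{as:r} is no restriction. If $\tr S\asymp1$ and $\|S\|\asymp1/r$, then $r$ is of the order of the effective rank, and $r\|\hat\Sigma_n-\Sigma\|$ is of the order of the relative error.
\end{remark}

\begin{remark}[On Assumptions~\ref{as:h} and~\ref{as:P}]
On a small ball $\Theta_0$ around $\theta^*$, Assumptions 2.1--2.3 of \citet{RB} imply ours, with symmetric $A$. Geometric ergodicity follows from their drift and minorization conditions \citep[Section 6]{AMP}. The Lipschitz bound for $V^2$ follows from those for $V$ and $V^{\alpha_0}$ by H\"older's inequality. Their $l$-step drift with rate $\lambda$ becomes a one-step drift on $\Theta_0$ after replacing $V^{\alpha_0}$ by the equivalent function $\sum_{j<l}\lambda^{-j/l}P_{\theta^*}^jV^{\alpha_0}$.

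Those authors normalize the last truncation of their algorithm to occur at the start, and we too analyze the untruncated recursion. The truncated algorithm is covered as follows. Outside $\Theta_0$, set $h(\theta)=A(\theta-\theta^*)$, and evaluate $P_\theta$ and $\xi_\theta$ at the projection of $\theta$ onto $\Theta_0$. This model satisfies our assumptions on $\R^d$, and our proofs allow it to start at time $k_1=\lfloor n/8\rfloor$. Hence the upper bounds below hold for $\E[\|\hat\Sigma_n-\Sigma\|1_{\mathcal E}]$. Here $\mathcal E$ is the event that $V(x_{k_1})\le K$, and that from $k_1$ to $n$ the iterates stay in $\Theta_0$ with no truncation.
\end{remark}

\noindent\textbf{The estimator.} Set
\[
T=n^{1-a},\quad \epsilon=\sqrt{r/T}+rn^{-a/2},\quad \iota=\frac{2a-1}{64},\quad \delta=\frac{\epsilon^{\iota}}r,\quad b=\Big\lceil\frac{\log(1/\epsilon)}\mu\Big\rceil .
\]
Let $k(t)=\max\{k:\tau_k\le t\}$. Let $\cI$ be the set of integers in $[\tau_{\lceil n/2\rceil},\tau_n-b]$, and let $m=|\cI|$. Define
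\[
\tilde\theta=\frac1m\sum_{t\in\cI}\theta_{k(t)},\qquad X(t)=\frac{\theta_{k(t)}-\tilde\theta}{\sqrt{\eta_{k(t)}}},\qquad \hat R(u)=\frac1m\sum_{t\in\cI}X(t+u)X(t)^\top .
\]
Put $\hat\Gamma=\hat R(0)$ and $\hat\Psi_i=\int_0^i\hat R(u)\,du$. Let $\Pi$ project onto the eigenvectors of $\hat\Gamma$ with eigenvalue above $\delta$, and set
\begin{align}
\hat\Phi&=\int_0^\infty\Pi\,e^{-u\hat\Gamma}\{\hat R(1)+\hat R(1)^\top\}e^{-u\hat\Gamma}\,du,\notag\\
\hat\Psi&=(I-\hat\Phi)^{-1}\{\Pi\hat\Psi_1+(I-\Pi)\hat\Psi_b\},\qquad \hat\Sigma_n=\clip(\hat\Psi+\hat\Psi^\top).\label{eq:est}
\end{align}
The map $\clip$ truncates eigenvalues to $[0,K_0/(\mu^2r)]$. We set $\hat\Sigma_n=0$ if $\epsilon\ge1/2$, if $\cI$ is empty, or if $I-\hat\Phi$ is singular.

In an eigenbasis of $\hat\Gamma$, the matrix $\hat\Phi$ has entries $1\{\hat\gamma_i>\delta\}(\hat R(1)_{ij}+\hat R(1)_{ji})/(\hat\gamma_i+\hat\gamma_j)$. After the centering by $\tilde\theta$ is expanded, $\hat\Gamma,\hat R(1),\hat\Psi_1,\hat\Psi_b$ are functions of running sums. These need $O(d^2+bd)$ memory, $O(d)$ operations per iteration, and $O(d^2+bd)$ further operations per unit of $\tau$-time. Evaluating \eqref{eq:est} costs $O(d^3)$. If the horizon is unknown, one reports the estimate for the most recent power of two.

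The upper bounds use one side condition, which is void unless $a=2/3$:
\begin{equation}\label{eq:corner}
\text{if }a=2/3,\text{ then }r\notin\big(n^{1/3}(\log n)^{-20},\,n^{1/3}\big).
\end{equation}
For $D>0$ define
\[
\mathfrak R(D)=\min\Big\{1,\ \sqrt{\frac rT\log\Big(e+\frac Dr\Big)}+r\,n^{-a/2}\Big\}.
\]

\begin{theorem}[Upper bound]\label{th:up}
Suppose that Assumptions~\ref{as:h}--\ref{as:r} and \eqref{eq:corner} hold, and that $A$ is symmetric. Then
\[
r\,\E\|\hat\Sigma_n-\Sigma\|\lesssim\mathfrak R(d\wedge T).
\]
In particular, the choice $r=1$ gives, for all $n$ and $d$,
\[
\E\|\hat\Sigma_n-\Sigma\|\lesssim\sqrt{\log(e+d\wedge n)}\;n^{-(1-a)/2}.
\]
\end{theorem}

For the lower bounds, fix $\mu\le1/2$, $K_0\ge2$, $\rho\in(0,1)$, and $K$ above a suitable absolute constant. Let $\mathcal P^+(d,r)$ be the class of models on $\R^d$ that satisfy Assumptions~\ref{as:h}--\ref{as:r}. Let $\mathcal P(d,r)$ be the subclass with symmetric $A$. Infima are over all measurable functions $\tilde\Sigma$ of $\theta_0,\dots,\theta_n$. Such functions have access to every stochastic gradient used by the algorithm.

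\begin{theorem}[Lower bound]\label{th:low}
For all $n\ge1$ and $1\le r\le d$,
\[
\inf_{\tilde\Sigma}\sup_{\mathcal P(d,r)}r\,\E\|\tilde\Sigma-\Sigma\|\gtrsim\mathfrak R(d\wedge T).
\]
\end{theorem}

\begin{remark}
The models in the proof are SGD on quadratic objectives. The first term of $\mathfrak R$ is forced already by independent Gaussian noise. The second term dominates only when $r>n^{2a-1}$. For $a\ne2/3$, the two theorems show that the relative error can tend to zero uniformly if and only if $r=o(n^{1-a}\wedge n^{a/2})$, however large $d$ is.
\end{remark}

\begin{theorem}[General mean fields]\label{th:gen}
Under Assumptions~\ref{as:h}--\ref{as:r} and \eqref{eq:corner}, the estimator \eqref{eq:est} with $\Pi$ set to zero satisfies $r\,\E\|\hat\Sigma_n-\Sigma\|\lesssim\mathfrak R(T)$. Conversely, if $d\ge\log(e+T/r)$, then
\[
\inf_{\tilde\Sigma}\sup_{\mathcal P^+(d,r)}r\,\E\|\tilde\Sigma-\Sigma\|\gtrsim\mathfrak R(T).
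\]
\end{theorem}

\begin{remark}
Take $r=1$ and $d\asymp\log n$. Then the optimal error is of order $\sqrt{\log\log n/T}$ for symmetric $A$ and $\sqrt{\log n/T}$ for general $A$. So symmetry changes the rate.
\end{remark}

\section{Conclusion and Future Work}
We have found the minimax rate for estimating the limiting covariance of Markovian SGD, jointly in $n$, $d$ and $r$, and an online estimator that attains it. Two ranges are not settled. In the window excluded by \eqref{eq:corner}, the trivial upper bound matches Theorem~\ref{th:low} only up to a power of $\log n$. For nonsymmetric $A$ with $d<\log(e+T/r)$, our upper bound is not shown to be sharp. The estimator also uses $\mu$, $K_0$ and $r$, and its tuning was chosen for the proof. Adaptive tuning and numerical performance remain to be studied.

\appendix
\section{Auxiliary results from literature}
Write $\E_k$ for conditional expectation given the first $k$ steps. We use three standard facts.

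First, if $y_k\ge0$ and $y_k\le(1-c\eta_k)y_{k-1}+C\eta_kk^{-q}$ for all large $k$, then $y_k\lesssim k^{-q}$. This is Chung's lemma, and it follows by induction from $1/k=o(\eta_k)$.

Second, for Euclidean random vectors $v,w$ and martingale differences $d_k$,
\begin{equation}\label{eq:L4}
\|v+w\|_4^2\le\|v\|_4^2+4\|w\|_4^2\ \text{ if }\E[w\mid v]=0,\qquad \Big\|\sum_kd_k\Big\|_4^2\le4\sum_k\|d_k\|_4^2 .
\end{equation}
Indeed $|v+w|^4\le|v|^4+4|v|^2\langle v,w\rangle+8|v|^2|w|^2+3|w|^4$.

Third, we use Assouad's lemma \citep[Theorem 2.12]{Tsy}. Suppose that laws are indexed by the vertices of a cube of dimension $d'$, and that neighboring laws have Kullback--Leibler divergence at most $1/2$. Then every estimator of the vertex has worst-case expected Hamming error at least $d'/4$.

The next lemma combines the method of \citet{CG} with a self-normalized supermartingale as in \citet{BT}.

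\begin{lemma}\label{lem:var}
Let $M=\sum_kD_k$ be a finite sum of square-integrable matrix martingale differences, and let $p\ge1$. For unit vectors $x,y$, let $\tilde x\sim N(x,I/p)$ and $\tilde y\sim N(y,I/p)$ be independent of each other and of the data. Put
\[
\sigma^2=\sup_{x,y}\E_{\tilde x,\tilde y}\,\mathcal Q(\tilde x,\tilde y),\qquad \mathcal Q(x,y)=\sum_k\big\{(x^\top D_ky)^2+\E_{k-1}(x^\top D_ky)^2\big\}.
\]
Then $\E[\|M\|^21_\cG]\lesssim p\,\|\sigma^21_\cG\|_2$ for every event $\cG$. If the $D_k$ are vectors, then for $v>0$ and $z\ge1$,
\begin{equation}\label{eq:vec}
\PP\Big(|M|>4\sqrt{vz},\ \sum_k\big(|D_k|^2+\E_{k-1}|D_k|^2\big)\le v\Big)\le e^{-z}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\lambda>0$ and put $\psi(x,y)=\lambda x^\top My-\lambda^2\mathcal Q(x,y)/2$. Since $e^{t-t^2/2}\le1+t+t^2/2$ for real $t$, we have $\E e^{\psi(x,y)}\le1$ for all $x,y$. Let $e^\Xi$ be the integral of $e^\psi$ against $N(0,I/p)\otimes N(0,I/p)$, so that $\E e^\Xi\le1$. The law of $(\tilde x,\tilde y)$ has divergence $p$ from this measure. The Donsker--Varadhan inequality gives $\E_{\tilde x,\tilde y}\psi\le\Xi+p$, simultaneously for all unit $x,y$. Hence
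\[
\|M\|\le\lambda\sigma^2/2+(p+\Xi)/\lambda .
\]
Use $\E\Xi_+^2\le2$ and optimize over $\lambda$ to get the first claim. For the second, take $p=1$ and $\lambda=\sqrt{z/v}$. Then $\sigma^2\le4v$ on the stated event, and $\PP(\Xi>z)\le e^{-z}$.
\end{proof}

\section{Proof details for Theorem~\ref{th:up}}\label{sec:B}
Write
\[
s=1/r,\quad \eta=n^{-a},\quad \alpha=r\sqrt\eta,\quad \beta=\sqrt{r/T},\quad \ell=\log\big(e+\min\{d/r,1/\epsilon\}\big),
\]
so that $\epsilon=\alpha+\beta$. Because of clipping, we always have $\|\hat\Sigma_n-\Sigma\|\lesssim s$. We may therefore assume that $\epsilon$ is below a small constant. Then $n$ is large, $r\le T\wedge n^{a/2}$, $m\asymp T$, and $\ell\lesssim b\asymp\log(1/\epsilon)$. The matrices $S,\Gamma,\Sigma$ have operator norm $O(s)$ and trace $O(1)$. Also $\|e^{-uA}\|\le e^{-\mu u}$. Symmetry of $A$ is used only where stated.

Define the martingale differences and the linear process
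\[
e_k=u_{\theta_{k-1}}(x_k)-P_{\theta_{k-1}}u_{\theta_{k-1}}(x_{k-1}),\qquad Z(t)=-\sum_{t_0<\tau_k\le t}\sqrt{\eta_k}\,e^{-(t-\tau_k)A}e_k,
\]
where $t_0=\lceil\tau_{\lceil n/4\rceil}\rceil$. For integers $t\ge t_0$, write $Z_t=Z(t)$ and
\[
\varepsilon_t=-\sum_{t<\tau_k\le t+1}\sqrt{\eta_k}\,e^{-(t+1-\tau_k)A}e_k,\qquad \varepsilon_t'=-\sum_{t<\tau_k\le t+1}\sqrt{\eta_k}\,e_k .
\]
With $\Phi=e^{-A}$, we have the exact identities
\begin{equation}\label{eq:exact}
Z_{t+1}=\Phi Z_t+\varepsilon_t,\qquad \int_t^{t+1}Z(u)\,du=A^{-1}(\varepsilon_t'+Z_t-Z_{t+1}).
\end{equation}
For integers $1\le i\le b$, put
\[
\tilde\Gamma=\frac1m\sum_{t\in\cI}Z_tZ_t^\top,\quad N_i=\frac1m\sum_{t\in\cI}(Z_{t+i}-\Phi^iZ_t)Z_t^\top,\quad W_i=\frac1m\sum_{t\in\cI}\sum_{j=0}^{i-1}\varepsilon_{t+j}'Z_t^\top .
\]
Appendix~\ref{sec:C} constructs an event $\cG$ with $\PP(\cG^c)\lesssim\epsilon$, and proves the next three lemmas. We write $\tn M=(\E[\|M\|^21_\cG])^{1/2}$.

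\begin{lemma}[Sample moments]\label{lem:mom}
Uniformly in $1\le i\le b$ and in deterministic matrices $H$,
\[
\tn{\tilde\Gamma-\Gamma}+\tn{N_i}+\tn{W_1}\lesssim s\epsilon,\qquad \|\tr(H(\tilde\Gamma-\Gamma))\|_2\lesssim\|H\|\,T^{-1/2}.
\]
Moreover,
\[
\hat\Gamma=\tilde\Gamma+\mathsf E,\qquad \hat R(1)=\Phi\tilde\Gamma+N_1+\mathsf E,\qquad \hat\Psi_i=A^{-1}\{(I-\Phi^i)\tilde\Gamma+W_i-N_i\}+i\,\mathsf E,
\]
where each $\mathsf E$ denotes a remainder with $\E[\|\mathsf E\|1_\cG]\lesssim s\epsilon^{1+4\iota}$.
\end{lemma}

\begin{lemma}[Long window]\label{lem:win}
We have $\tn{W_b}\lesssim s(\beta\sqrt b+\epsilon)$. If $A$ is symmetric, then
\[
\tn{\delta(\Gamma+\delta I)^{-1}A^{-1}W_b}\lesssim s(\beta\sqrt\ell+\epsilon).
\]
\end{lemma}

\begin{lemma}[Regression]\label{lem:reg}
Let $A$ be symmetric and put $u_0=r\epsilon^{-2\iota}$. Then
\[
\mathcal T:=\int_0^{u_0}e^{-u\Gamma}(N_1+N_1^\top)e^{-u\Gamma}\Psi\,du\qquad\text{satisfies}\qquad \tn{\mathcal T}\lesssim s(\beta\sqrt\ell+\epsilon).
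\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:up}]
Put $\hat N=\hat R(1)-\Phi\hat\Gamma=N_1+\mathsf E$, and let
\[
\cG'=\cG\cap\{\|\hat\Gamma-\Gamma\|+\|\hat N\|\le s\epsilon^{4\iota}\}.
\]
Apply Chebyshev's inequality to the main terms in Lemma~\ref{lem:mom}, and Markov's inequality to the remainders. This gives $\PP(\cG'^c)\lesssim\epsilon$, so $\cG'^c$ contributes $O(s\epsilon)$ to the risk. We work on $\cG'$ from now on.

Since $\Phi$ is symmetric, $\hat R(1)+\hat R(1)^\top=\Phi\hat\Gamma+\hat\Gamma\Phi+\hat N+\hat N^\top$. Therefore
\begin{equation}\label{eq:Phi}
\hat\Phi-\Pi\Phi=\int_0^\infty\Pi e^{-u\hat\Gamma}(\hat N+\hat N^\top)e^{-u\hat\Gamma}du .
\end{equation}
We have $\hat\Gamma\succeq0$ and $\|\Pi e^{-u\hat\Gamma}\|\le e^{-u\delta}$, so this matrix has norm at most $2\epsilon^{3\iota}$. As $\|\Pi\Phi\|\le e^{-\mu}$, the inverse of $I-\hat\Phi$ exists and is bounded. The definition of $\hat\Psi$ gives
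\[
(I-\hat\Phi)(\hat\Psi-\Psi)=\underbrace{\Pi\{\hat\Psi_1-(I-\Phi)\Psi\}}_{\mathsf I}+\underbrace{(I-\Pi)(\hat\Psi_b-\Psi)}_{\mathsf{II}}+\underbrace{(\hat\Phi-\Pi\Phi)\Psi}_{\mathsf{III}} .
\]

\noindent\textbf{Bound on $\mathsf I$.} By Lemma~\ref{lem:mom}, its expected norm on $\cG'$ is $O(s\epsilon)$.

\noindent\textbf{Bound on $\mathsf{II}$.} Since $\|\Phi^b\|\le\epsilon$ and $b\epsilon^{4\iota}\lesssim1$, Lemma~\ref{lem:mom} gives
\begin{equation}\label{eq:long}
\E\big[\|\hat\Psi_b-\Psi-A^{-1}W_b\|1_\cG\big]\lesssim s\epsilon .
\end{equation}
Also $\|(I-\Pi)(\Gamma+\delta I)\|\le2\delta+\|\hat\Gamma-\Gamma\|\le3\delta$. Hence
\[
\|(I-\Pi)A^{-1}W_b\|\le3\|\delta(\Gamma+\delta I)^{-1}A^{-1}W_b\|,
\]
and Lemma~\ref{lem:win} applies.

\noindent\textbf{Bound on $\mathsf{III}$.} Multiply \eqref{eq:Phi} by $\Psi$, and recall that $\|\Psi\|\lesssim s$. The part $u>u_0$ of the integral has norm at most a constant times
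\[
s\delta^{-1}e^{-u_0\delta}\|\hat N\|=\epsilon^{-\iota}\exp(-\epsilon^{-\iota})\|\hat N\|\le\|\hat N\|.
\]
On $[0,u_0]$, drop the left factor $\Pi$ and use $\|e^{-u\hat\Gamma}-e^{-u\Gamma}\|\le u\|\hat\Gamma-\Gamma\|$. Replacing $\hat\Gamma$ by $\Gamma$ then costs $O(u_0^2s^2\epsilon^{4\iota}\|\hat N\|)=O(\|\hat N\|)$. Replacing $\hat N$ by $N_1$ costs $O(u_0s\|\mathsf E\|)$. So $\E[\|\mathsf{III}\|1_{\cG'}]\lesssim s\epsilon+\tn{\mathcal T}$, and Lemma~\ref{lem:reg} applies.

The spectrum of $\Sigma$ lies in the clipping interval. By Weyl's inequality, clipping therefore at most doubles the error. We obtain $\E\|\hat\Sigma_n-\Sigma\|\lesssim s(\beta\sqrt\ell+\epsilon)$. Finally, $1/\epsilon\le T/r$, so $\ell\le\log(e+(d\wedge T)/r)$. For $r=1$, condition \eqref{eq:corner} can fail only for boundedly many $n$, where the trivial bound suffices.
\end{proof}

\section{Proofs for Lemmas used in Theorem~\ref{th:up}}\label{sec:C}
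Write $V_k=V(x_k)$, $\Delta_k=\theta_k-\theta^*$, $Y(t)=\Delta_{k(t)}/\sqrt{\eta_{k(t)}}$ and $\zeta=\sqrt\eta+1/T$. Since $a>1/2$, we have $T\eta\le1$ and $\zeta^2\lesssim1/T$. Assumption~\ref{as:P}(a) gives $\sup_k\E V_k^8\lesssim1$. By Jensen's inequality it also gives $P_\theta V^q\lesssim V^q$ for $q\le8$.

\subsection{Linearization}
\begin{lemma}\label{lem:lin}
For $\tau_{\lceil n/2\rceil}\le t\le\tau_n$, we have $\|Y(t)\|_4+\|Z(t)\|_4\lesssim1$ and $\|Y(t)-Z(t)\|_2\lesssim\zeta$.
\end{lemma}
\begin{proof}
Assumption~\ref{as:P} gives $|u_\theta|\lesssim V$. We claim that $|u_\theta-u_{\theta'}|\lesssim|\theta-\theta'|V$. To see this, put
\[
\varphi=(I-P_\theta)(u_\theta-u_{\theta'})=\xi_\theta-\xi_{\theta'}+(P_\theta-P_{\theta'})u_{\theta'}.
\]
Then $\pi_\theta\varphi=0$ and $|\varphi|\lesssim|\theta-\theta'|V$. We have $u_\theta-u_{\theta'}=\sum_jP_\theta^j\varphi-\pi_\theta u_{\theta'}$, and $\pi_\theta u_{\theta'}=\pi_\theta(P_\theta-P_{\theta'})\sum_jP_{\theta'}^ju_{\theta'}$. The claim follows. The same bounds hold for $P_\theta u_\theta=u_\theta-\xi_\theta$. In particular, $|e_k|\lesssim V_k+V_{k-1}$, and \eqref{eq:L4} gives $\|Z(t)\|_4\lesssim1$.

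For large $k$, Assumption~\ref{as:h} gives $|\Delta_k|\le(1-\mu\eta_k/2)|\Delta_{k-1}|+K\eta_kV_k$. Hence $\|\Delta_k\|_8\lesssim1$. Put $z_k=P_{\theta_k}u_{\theta_k}(x_k)$ and $D_k=\Delta_k-\eta_{k+1}z_k$. The Poisson equation yields
\begin{gather*}
D_k=D_{k-1}-\eta_k\{h(\theta_{k-1})+e_k+\nu_k\},\\
\nu_k=z_k-P_{\theta_{k-1}}u_{\theta_{k-1}}(x_k)-(1-\eta_{k+1}/\eta_k)z_k .
\end{gather*}
Here $|\nu_k|\lesssim\eta_k(|\Delta_{k-1}|+V_k)V_k$, so $\|\nu_k\|_4\lesssim\eta_k$. By Assumption~\ref{as:h} and Young's inequality, for large $k$,
\[
|D_{k-1}-\eta_kh(\theta_{k-1})|^2\le(1-\mu\eta_k/2)|D_{k-1}|^2+C\eta_k^3V_{k-1}^2 .
\]
Add the term $e_k$ using \eqref{eq:L4}, and the term $\nu_k$ using Young's inequality. This gives
\[
\|D_k\|_4^2\le(1-\mu\eta_k/4)\|D_{k-1}\|_4^2+C\eta_k^2 .
\]
By Chung's lemma, $\|D_k\|_4+\|\Delta_k\|_4\lesssim\sqrt{\eta_k}$. If the recursion starts at a time $k_1\le n/8$, the same bound holds for $k\ge n/4$, because the initial term is damped by $e^{-cT}$.

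It follows that $D_k=e^{-\eta_kA}D_{k-1}-\eta_ke_k+O_{L^2}(\eta_k^2)$. For $\tau_k>t_0$, we also have $Z(\tau_k)=e^{-\eta_kA}Z(\tau_{k-1})-\sqrt{\eta_k}e_k$. So for such $k\le n$, the difference $D_k'=D_k-\sqrt{\eta_k}Z(\tau_k)$ satisfies
\[
\|D_k'\|_2\le e^{-\mu\eta_k}\|D_{k-1}'\|_2+C(\eta^2+\sqrt\eta/n).
\]
For $k\ge n/2$ this gives $\|D'_k\|_2\lesssim\sqrt\eta\,\zeta$. Finally, $\|\Delta_k-D_k\|_2+\|Z(t)-Z(\tau_{k(t)})\|_2\lesssim\eta$.
\end{proof}

\subsection{Quadratic variation and martingale bounds}
A \emph{block} is an interval $(t,t+1]\subset[\tau_{\lceil n/2\rceil},\tau_n]$ with integer $t$. Let $w(v)$ be either of the two weights $e^{-(1-v)A}$ and $I$, and put $w_k=w(\tau_k-t)$. Write $[e]_k=e_ke_k^\top+\E_{k-1}e_ke_k^\top$. For a subinterval $J$ of a block, define
\begin{gather*}
\varepsilon_J=-\sum_{\tau_k\in J}\sqrt{\eta_k}\,w_ke_k,\qquad Q_J=\int_Jw(v-t)Sw(v-t)^\top dv,\\
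\Omega_J=\sum_{\tau_k\in J}\eta_kw_k[e]_kw_k^\top-2Q_J .
\end{gather*}
For a whole block, $\varepsilon_J$ is $\varepsilon_t$ or $\varepsilon'_t$. Correspondingly, $Q:=Q_J$ is $\Gamma-\Phi\Gamma\Phi^\top$ or $S$.

\begin{lemma}\label{lem:bracket}
Let $\Lambda$ be a deterministic linear map from matrices to a Euclidean space, with $|\Lambda M|\lesssim\|M\|_*$. Then $\|\Lambda\Omega_J\|_2\lesssim\sqrt\eta$. Moreover, for $\omega=C\epsilon^{-3/4}\sqrt{\eta\log n}$ with $C$ large,
\[
\PP\Big(\sup_J|\Lambda\Omega_J|>\omega\Big)\lesssim\epsilon .
\]
\end{lemma}
\begin{proof}
We have $\E_{k-1}e_ke_k^\top=\mathcal C_{\theta_{k-1}}(x_{k-1})$. The bounds on $u_\theta$ and Assumption~\ref{as:P}(c) give $\|\mathcal C_\theta\|_*\lesssim V^2$ and $\|\mathcal C_\theta-\mathcal C_{\theta^*}\|_*\lesssim|\theta-\theta^*|V^2$. Let $U=2\sum_{j\ge0}(P_{\theta^*}^j\mathcal C_{\theta^*}-S)$, so that $\|U\|_*\lesssim V^2$. Then
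\[
[e]_k-2S=d_k+U(x_{k-1})-U(x_k)+q_k,
\]
where
\begin{align*}
d_k&=e_ke_k^\top+U(x_k)-\E_{k-1}\{e_ke_k^\top+U(x_k)\},\\
q_k&=\{2(\mathcal C_{\theta_{k-1}}-\mathcal C_{\theta^*})+(P_{\theta_{k-1}}-P_{\theta^*})U\}(x_{k-1}).
\end{align*}
Thus $\|d_k\|_*\lesssim V_k^2+V_{k-1}^2$ and $\|q_k\|_*\lesssim|\Delta_{k-1}|V_{k-1}^2$. Put
\[
\mathsf v_t=\eta\sum_{k=k(t)}^{k(t+1)}V_k^4,\qquad \mathsf y_t=\eta\sum_{k=k(t)}^{k(t+1)}|Y(\tau_k)|^2 .
\]
Both are bounded in $L^2$ on every block. Over a block, the maps $M\mapsto\eta_kw_kMw_k^\top$ have norm and total variation $O(\eta)$. Sum the $U$ terms by parts, apply Cauchy--Schwarz to the $q_k$, and compare the Riemann sum with $Q_J$. For $J\subset(t,t+1]$, this gives
\begin{equation}\label{eq:Om}
\Big\|\Omega_J-\sum_{\tau_k\in J}\eta_kw_kd_kw_k^\top\Big\|_*\lesssim\sqrt{\eta\,\mathsf v_t}\,(1+\sqrt{\mathsf y_t}).
\end{equation}
After $\Lambda$ is applied to the martingale in \eqref{eq:Om}, the sum in \eqref{eq:vec} is $O(\eta\mathsf v_t)$. The first claim follows.

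For the second claim, sum the inequality $P_\theta V^4\le\sqrt\rho\,V^4+\sqrt K$ over $(t,t+1]$, for $t_0\le t\le\tau_n-1$. This gives $\mathsf v_t\lesssim1+\mathsf v_t'$, where
\[
\mathsf v_t'=\eta V_{k(t)}^4+\eta\Big|\sum_{t<\tau_k\le t+1}(V_k^4-\E_{k-1}V_k^4)\Big|,\qquad \E\,\mathsf v_t'^2\lesssim\eta .
\]
There are $O(T)$ values of $t$, and $T\eta\le1$. Hence $\E\max_t\mathsf v_t^2\lesssim1$. By Lemma~\ref{lem:lin}, we also have $\E\sum_{n/2\le k\le n}\eta|Y(\tau_k)-Z(\tau_k)|^2\lesssim T\zeta^2\lesssim1$. So, outside an event of probability $O(\epsilon)$,
\[
\max_t\mathsf v_t\le\epsilon^{-1/2},\qquad \sum_{n/2\le k\le n}\eta|Y(\tau_k)-Z(\tau_k)|^2\le\epsilon^{-1}.
\]
Now use \eqref{eq:vec} with $z=3\log n$. Apply it to the at most $n^2$ martingales in \eqref{eq:Om}, and to each $Z(\tau_k)$, for which the sum in \eqref{eq:vec} is $O(\max_t\sqrt{\mathsf v_t})$. Outside a further event of probability $O(1/n)$, the former are $O(\epsilon^{-1/4}\sqrt{\eta\log n})$, and $|Z(\tau_k)|^2\lesssim\epsilon^{-1/4}\log n$. Then $\mathsf y_t\lesssim\epsilon^{-1}\log n$, and \eqref{eq:Om} completes the proof.
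\end{proof}

We will use the inequality
\begin{equation}\label{eq:omega}
\beta\sqrt{\omega/s}\,\log n\asymp\beta\alpha^{1/2}\epsilon^{-3/8}(\log n)^{5/4}\le\epsilon^{17/16}(\alpha\wedge\beta)^{1/16}(\log n)^{5/4}\lesssim\epsilon^{17/16}.
\end{equation}
For $a\ne2/3$, the last step holds because $\alpha\wedge\beta^2=r/(T\vee n^{a/2})\le n^{-|1-3a/2|}$. For $a=2/3$, it follows from \eqref{eq:corner}. This is the only use of that condition.

Let $\nu$ be the uniform law on $[0,u_0]$. Consider the four deterministic, uniformly bounded families
\begin{equation}\label{eq:fam}
B_u=I,\qquad B_u=\delta(\Gamma+\delta I)^{-1}A^{-1},\qquad B_u=e^{-u\Gamma},\qquad B_u=r\Psi^\top e^{-u\Gamma}.
\end{equation}
Let $\cG$ be the event that, for both weights, all $J$, and all four families,
\[
\|\Omega_J\|\le\omega,\qquad \iint|\tr(B_u\Omega_JB_{u'}^\top)|\,\nu(du)\nu(du')\le\omega .
\]
Then $\PP(\cG^c)\lesssim\epsilon$. This follows from Lemma~\ref{lem:bracket}, applied with the Frobenius norm and with four maps into finite-dimensional subspaces of $L^2(\nu\otimes\nu)$.

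\begin{lemma}\label{lem:mart}
Let $J_1,J_2,\dots$ be disjoint subintervals of blocks, and let $v_j$ be determined by the steps before $J_j$. Put $H=m^{-1}\sum_jv_jv_j^\top$ and $\mathsf h=\tn H+s\|\tr H\|_2$. Let $B_u$ be a family in \eqref{eq:fam}, let $L_u$ be deterministic with $\|L_u\|\le L$, and let $p\ge r$. Then
\[
M=\int B_u\Big(\frac1m\sum_j\varepsilon_{J_j}v_j^\top\Big)L_u^\top\,\nu(du)\qquad\text{satisfies}\qquad \tn M^2\lesssim\frac pT\big(\tn\cS+L^2\omega\mathsf h\big).
\]
Here, with $\langle M'\rangle_x=x^\top M'x+\tr M'/p$,
\[
\cS=\sup_{|x|=|y|=1}\frac1m\sum_j\iint\langle B_uQ_{J_j}B_{u'}^\top\rangle_x\,\langle L_uv_jv_j^\top L_{u'}^\top\rangle_y\,\nu(du)\nu(du').
\]
In particular, if $B_u=B$ and $L_u=I$, then
\begin{equation}\label{eq:simple}
\tn M^2\lesssim\frac pT\Big(\max_j\Big\{\|BQ_{J_j}B^\top\|+\frac{\tr(BQ_{J_j}B^\top)}p\Big\}+\omega\Big)\mathsf h .
\end{equation}
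\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:var} to $M$, viewed as a sum over the individual steps $k$. Then $m\sigma^2$ equals the expression defining $\cS$, with $Q_{J_j}$ replaced by $2Q_{J_j}+\Omega_{J_j}$. By Cauchy--Schwarz,
\[
\frac1m\sum_j|\langle L_uv_jv_j^\top L_{u'}^\top\rangle_y|\le L^2\Big(\|H\|+\frac{\tr H}p\Big),\qquad |\langle L_uv_jv_j^\top L_{u'}^\top\rangle_y|\le2L^2|v_j|^2 .
\]
Use the first bound against $x^\top B_u\Omega_{J_j}B_{u'}^\top x$, and the second against the trace term. On $\cG$, this gives $m\sigma^2\le2\cS+CL^2\omega(\|H\|+\tr H/p)$. The lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mom}}
\textbf{1. The noise Gram matrix.} Fix either weight. Let $E_l=m^{-1}\sum_J\varepsilon_J\varepsilon_J^\top$, where $J$ runs over the half-open dyadic subintervals of length $2^{-l}$ of the blocks $(t,t+1]$, $t\in\cI$. Choose $l_0\asymp\log n$ with $2^{-l_0}<\eta_n$. Each interval at level $l_0$ contains at most one $\tau_k$, so
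\[
E_{l_0}-Q=\frac1{2m}\sum_{t\in\cI}\Omega_{(t,t+1]}+\frac1{2m}\sum_k\eta_kw_k(e_ke_k^\top-\E_{k-1}e_ke_k^\top)w_k^\top .
\]
Lemma~\ref{lem:bracket} and orthogonality give $\|\Lambda(E_{l_0}-Q)\|_2\lesssim\sqrt\eta=s\alpha$, for every $\Lambda$ as in that lemma.

Next, $E_{l-1}-E_l=M_l+M_l^\top$ with $M_l=m^{-1}\sum\varepsilon_{J^+}\varepsilon_{J^-}^\top$. The sum is over the left and right halves $J^-,J^+$ of the intervals at level $l-1$. The Gram matrix of the $\varepsilon_{J^-}$ is dominated by $E_l$, and $\|\tr E_l\|_2\lesssim1$ by \eqref{eq:L4}. Put $\chi=\max_{l\le l_0}\tn{E_l-Q}$, which is finite. Then \eqref{eq:simple}, with $B=I$ and $p=r$, gives
\[
\tn{M_l}\lesssim\beta\sqrt{(2^{-l}s+\omega)(s+\chi)} .
\]
Sum over $l$ and use \eqref{eq:omega} to get $\chi\lesssim s\epsilon+\epsilon\sqrt{s(s+\chi)}$. Hence $\tn{E_0-Q}\le\chi\lesssim s\epsilon$.

\medskip\noindent\textbf{2. The state Gram matrix.} Take the exponential weight. By \eqref{eq:exact},
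\[
\tilde\Gamma=\Phi\tilde\Gamma\Phi^\top+E_0+N_1\Phi^\top+\Phi N_1^\top+\partial .
\]
The boundary term $\partial$ has nuclear norm $O_{L^2}(1/T)$, and $1/T=s\beta^2$. Since $\Gamma=\Phi\Gamma\Phi^\top+Q$,
\begin{equation}\label{eq:lyap}
\tilde\Gamma-\Gamma=\sum_{i\ge0}\Phi^i\big(E_0-Q+N_1\Phi^\top+\Phi N_1^\top+\partial\big)(\Phi^\top)^i .
\end{equation}
Put $\chi'=\tn{\tilde\Gamma-\Gamma}$. By \eqref{eq:simple} and \eqref{eq:omega}, $\tn{N_1}\lesssim\epsilon\sqrt{s(s+\chi')}$. As before, \eqref{eq:lyap} then gives $\chi'\lesssim s\epsilon$. The same two inequalities now bound $W_1$, and each matrix $m^{-1}\sum_t\varepsilon_{t+j}Z_t^\top$ with $j<b$, by $O(s\epsilon)$. The bound on $N_i$ follows from
\[
N_i=\sum_{j<i}\Phi^{i-1-j}\,\frac1m\sum_{t\in\cI}\varepsilon_{t+j}Z_t^\top .
\]

For the trace bound, use \eqref{eq:lyap} again. Both $N_1$ and $E_0-E_{l_0}$ are averages of $m$ martingale differences indexed by $t$, whose nuclear norms are bounded in $L^2$. Their traces against $H'$ are therefore $O_{L^2}(\|H'\|T^{-1/2})$. The trace of $E_{l_0}-Q$ against $H'$ is $O_{L^2}(\|H'\|\sqrt\eta)$ by Step 1, and $\eta\le1/T$.

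\medskip\noindent\textbf{3. The remainders.} By \eqref{eq:exact}, the three expansions are exact when $X$ is replaced by $Z$. It remains to bound the cost of this replacement.

Write $X(t)=Y(t)-c(t)\bar Y$, where $c(t)=(\eta/\eta_{k(t)})^{1/2}\asymp1$ and $\bar Y=m^{-1}\sum_{t\in\cI}Y(t)/c(t)$. We have $|\E\langle Z(t),Z(t')\rangle|\lesssim e^{-\mu|t-t'|}$. So any average of $Y(t+u)$ over $t\in\cI$, with bounded deterministic weights, has $L^2$ norm $O(T^{-1/2}+\zeta)=O(T^{-1/2})$. Replacing $X$ by $Y$ changes $\hat R(u)$ by three terms, each a product of two such averages. This costs $O(1/T)$ in $L^1$.

To replace $Y$ by $Z$, use
\[
\Big\|\frac1m\sum_tv_tv_t'^\top\Big\|^2\le\Big\|\frac1m\sum_tv_tv_t^\top\Big\|\cdot\frac1m\sum_t|v_t'|^2 .
\]
Here $v_t$ is $Z_t$, $Z_{t+1}$, or $\int_{t+j}^{t+j+1}Z(u)\,du$ with $j<b$, and $v_t'$ is a value or a unit-length integral of $Y-Z$. By \eqref{eq:exact} and Steps 1 and 2, the Gram matrix of the $v_t$ has $\tn\cdot$-norm $O(s+b/T)=O(s)$. The term $b/T$ accounts for shifting $\cI$. Thus the cost per unit of lag is $O(\sqrt s\,\zeta+\zeta^2)$. Altogether,
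\[
\E[\|\mathsf E\|1_\cG]\lesssim\sqrt{s\eta}+1/T=s\beta\,n^{1/2-a}+s\beta^2\lesssim s\epsilon^{1+4\iota}.
\]
The last step uses $\epsilon\ge n^{-1/4}$, which gives $n^{1/2-a}\le\epsilon^{4a-2}$.\qed

\subsection{Proof of Lemma~\ref{lem:win}}
Rearrange the sum as $W_b=m^{-1}\sum_j\varepsilon_j'v_j^\top$, where $v_j=\sum_{t\in\cI,\,j-b<t\le j}Z_t$. In the expansion of $v_j$ in the vectors $\sqrt{\eta_k}e_k$, the coefficients are bounded, and they decay exponentially for $\tau_k<j-b$. So \eqref{eq:L4} gives $\|v_j\|_4^2\lesssim b$. The Gram matrix of the $v_j$ is
\[
H=\frac1m\sum_{t,t'\in\cI}(b-|t-t'|)_+Z_tZ_{t'}^\top .
\]
For $0\le i<b$, the sum $m^{-1}\sum_{t,t+i\in\cI}Z_{t+i}Z_t^\top$ equals $\Phi^i\tilde\Gamma+N_i+O_{L^2}(b/T)$, with $N_0=0$. By Lemma~\ref{lem:mom},
\[
\tn H\lesssim b\sum_{i<b}(se^{-\mu i}+s\epsilon+b/T)\lesssim bs .
\]
Hence $\mathsf h\lesssim bs$. Now \eqref{eq:simple}, with $B=I$ and $p=r$, gives $\tn{W_b}^2\lesssim\beta^2(s+\omega)bs$. With \eqref{eq:omega}, this proves the first claim.

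For the second claim, take $B=\delta(\Gamma+\delta I)^{-1}A^{-1}$ and $p=r\ell$. Let $\gamma_i$ be the eigenvalues of $\Gamma$. By \eqref{eq:pop},
\[
BSB^\top=\delta^2(\Gamma+\delta I)^{-1}(A^{-1}\Gamma+\Gamma A^{-1})(\Gamma+\delta I)^{-1}.
\]
This matrix has norm $O(\delta)$, and its trace is at most a constant times
\[
\sum_i\min(\gamma_i,\delta)\lesssim\min\{1,(d/r)\epsilon^\iota\}\lesssim\ell/b .
\]
To check the last step, note that $b\epsilon^{\iota/2}\lesssim1$ handles the case $d/r\le\epsilon^{-\iota/2}$, and that otherwise $\ell\gtrsim b$. Since also $\delta\lesssim s/b$, \eqref{eq:simple} and \eqref{eq:omega} give
\[
\tn{BW_b}^2\lesssim\ell\beta^2(s/b+\omega)bs\lesssim s^2(\ell\beta^2+\epsilon^2).\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:reg}}
\textbf{1. A deterministic inequality.} For $g>0$, put $\lambda(g)=\log(e+s/g)$. Split the integral below at $v=\lambda(g)/(2\mu)$:
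\[
x^\top\Sigma x=\Big|\int_0^\infty S^{1/2}e^{-uA}x\,du\Big|^2\le2v\,x^\top\Gamma x+2\mu^{-2}\|S\|e^{-2\mu v}|x|^2 .
\]
This shows that $\Sigma\preceq C\lambda(g)(\Gamma+gI)$. Since $\Psi=\Sigma-\Gamma A^{-1}$, it follows that
\begin{equation}\label{eq:key}
|(\Gamma+gI)^{-1/2}\Psi y|^2\lesssim\lambda(g)\,y^\top\Sigma'y,\qquad \Sigma'=\Sigma+A^{-1}\Gamma A^{-1}.
\end{equation}
Here $\|\Sigma'\|\lesssim s$ and $\tr\Sigma'\lesssim1$.

Put $g_0=1/u_0=s\epsilon^{2\iota}$, and work in an eigenbasis of $\Gamma$. Let $D$ be diagonal with entries $\gamma_i\lambda(\gamma_i+g_0)$. Then $\|D\|\lesssim s$. We have $\tr D\lesssim\log(e+1/\epsilon)$, because $\lambda$ is decreasing. We also have $\tr D\lesssim\log(e+d/r)$, because $\gamma\lambda(\gamma)\le\gamma\log(e+sd)+1/d$. Hence $\tr D\lesssim\ell$.

For arbitrary vectors $x,y$, let $F=\int_0^{u_0}e^{-u\Gamma}x(\Psi y)^\top e^{-u\Gamma}du$. Its entries satisfy $|F_{ij}|\le2|x_i||(\Psi y)_j|/(\gamma_i+\gamma_j+g_0)$. Apply \eqref{eq:key} with $g=\gamma_i+g_0$ for each $i$:
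\begin{equation}\label{eq:ent}
\tr(F^\top\Gamma F\Gamma)\le4\sum_i\gamma_ix_i^2\sum_j\frac{(\Psi y)_j^2}{\gamma_i+\gamma_j+g_0}\lesssim(x^\top Dx)(y^\top\Sigma'y).
\end{equation}

\medskip\noindent\textbf{2. The martingale.} Apply Lemma~\ref{lem:mart} with whole blocks, the exponential weight, $v_t=Z_t$ and $p=r\ell$. For the part of $\mathcal T$ containing $N_1$, take $B_u=e^{-u\Gamma}$ and $L_u=u_0\Psi^\top e^{-u\Gamma}$. For the transpose of the part containing $N_1^\top$, take $B_u=r\Psi^\top e^{-u\Gamma}$ and $L_u=u_0se^{-u\Gamma}$. In both cases $L\lesssim\epsilon^{-2\iota}$, $H=\tilde\Gamma$ and $\mathsf h\lesssim s$.

The quantity $\cS$ depends on the data only through $\tilde\Gamma$. We have $|\langle B_uQB_{u'}^\top\rangle_x|\lesssim s$. So, by Lemma~\ref{lem:mom}, replacing $\tilde\Gamma$ by $\Gamma$ changes $\tn\cS$ by at most
\[
CsL^2(s\epsilon+T^{-1/2}/p)\lesssim s^2 .
\]
After this replacement, $\cS$ is the supremum of $\E_{\tilde x,\tilde y}\tr(F^\top QF\Gamma)$, where $F$ is formed from $\tilde x$ and $\tilde y$. In the second case, $F$ is transposed and the two vectors are exchanged. Since $Q\preceq\Gamma$, \eqref{eq:ent} bounds both suprema by
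\[
C\Big(\|D\|+\frac{\tr D}p\Big)\Big(\|\Sigma'\|+\frac{\tr\Sigma'}p\Big)\lesssim s^2 .
\]
Using \eqref{eq:omega} and $4\iota\le1/16$, we conclude that
\[
\tn{\mathcal T}^2\lesssim\ell\beta^2(s^2+\epsilon^{-4\iota}\omega s)\lesssim s^2(\ell\beta^2+\epsilon^2).\tag*{\qed}
\]

\section{Proof of Theorem~\ref{th:low}}\label{sec:D}
We keep the symbols $s,\eta,\alpha,\beta$, but no longer assume that $\epsilon$ is small. Other notation is local to this section. It suffices to prove the two lower bounds $s\min\{1,\beta\}\sqrt{\log(e+\Lambda)}$ and $s\min\{1,\alpha\}$, where $\Lambda=(d\wedge T)/r$.

\subsection{The first term}
Let $G(\theta,x)=A\theta+x$ and $\theta_0=x_0=0$, with independent $x_k\sim N(0,S)$. Suppose that $A+A^\top\succeq I$, $\|A\|\le3$, $\|S\|\le2s$ and $\tr S\le3$. Then all our assumptions hold, with $V=1+|x|$.

Put $R_k=\E\theta_k\theta_k^\top-\eta_k\Gamma$. The Lyapunov equation in \eqref{eq:pop} gives
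\[
R_k=(I-\eta_kA)R_{k-1}(I-\eta_kA)^\top+O(s\eta_k/k).
\]
By Chung's lemma,
\begin{equation}\label{eq:cov}
\|\E\theta_k\theta_k^\top-\eta_k\Gamma\|\lesssim s/k .
\end{equation}
For two such models with the same invertible $S$, the chain rule shows that the divergence between the laws of the trajectories is
\begin{equation}\label{eq:KL}
\tfrac12\sum_{k<n}\E|S^{-1/2}(A-A')\theta_k|^2 .
\end{equation}
If $d=1$, take $S=1$, $A=1$ and $A'=1+cT^{-1/2}$, as in \citet{NH} and \citet{BNS}. The divergence is $O(c^2)$, and the two values of $\Sigma$ differ by order $cT^{-1/2}$. This proves the bound for $d=1$, so assume $d\ge2$.

\medskip\noindent\textbf{1. A Cauchy block.} Let $q=\max\{1,\lfloor(\log\Lambda)/32\rfloor\}$, so that $q\le d/2$ and $q\asymp\log(e+\Lambda)$. Put
\[
A_0=\operatorname{diag}(a_1,\dots,a_q),\qquad a_j=1+j/q,\qquad v=q^{-1/2}(1,\dots,1)^\top,\qquad w=A_0^{-1}v .
\]
The solution of $A_0\Gamma_0+\Gamma_0A_0=vv^\top$ is the Cauchy matrix $(\Gamma_0)_{ij}=1/\{q(a_i+a_j)\}$. It is positive definite. Let $\kappa$ be its smallest eigenvalue; then $\kappa\le1/(2q)$. The inversion formula for Cauchy matrices \citep{Sch} gives
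\[
(\Gamma_0^{-1})_{jj}=2qa_j\prod_{i\ne j}\Big(\frac{a_i+a_j}{a_i-a_j}\Big)^2\le4q(8e)^{2q-2}.
\]
Here we used $\prod_{i\ne j}|a_i-a_j|=(j-1)!\,(q-j)!/q^{q-1}\ge(2e)^{1-q}$. Thus $1/\kappa\le\tr\Gamma_0^{-1}\le e^{8q}$. So $\kappa^{-4}\le\Lambda$ if $q\ge2$, and $\kappa^{-4}\lesssim\Lambda\vee1$ in all cases.

Since $ww^\top=A_0^{-1}\Gamma_0+\Gamma_0A_0^{-1}$, we have $w^\top\Gamma_0^{-1}w=2\tr A_0^{-1}\ge q$. Therefore the vector $y=\Gamma_0^{-1}w/(w^\top\Gamma_0^{-1}w)^{1/2}$ satisfies
\[
y^\top\Gamma_0y=1,\qquad y^\top w\ge\sqrt q,\qquad |y|^2\le1/\kappa .
\]

\noindent\textbf{2. The family.} Let $d'=d-q$, and let $\varrho=c\min\{1,\beta\}$ for a small constant $c$. For $z\in\{\pm d'^{-1/2}\}^{d'}$, set
\[
A_z=\begin{pmatrix}A_0&\varrho\,yz^\top\\ \varrho\,zy^\top&I\end{pmatrix},\qquad S=\begin{pmatrix}s(vv^\top+\kappa I)&0\\0&I/d'\end{pmatrix}.
\]
We have $\varrho\le c(\Lambda\vee1)^{-1/2}\lesssim c\kappa^2$. Hence $\varrho|y|^j\lesssim c$ for $1\le j\le3$. As $d'\ge r/2$, these models belong to $\mathcal P(d,r)$ when $c$ is small.

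\medskip\noindent\textbf{3. Divergences.} Split $\theta=(\theta^{(1)},\theta^{(2)})$ according to the two blocks. Let $z,z'$ be neighbors, so that $|z-z'|^2=4/d'$. Then
\[
|S^{-1/2}(A_z-A_{z'})\theta|^2\le\varrho^2\Big\{\frac{\langle z-z',\theta^{(2)}\rangle^2}{s\kappa^2}+4\langle y,\theta^{(1)}\rangle^2\Big\}.
\]
By \eqref{eq:cov}, the expectations of the first term in braces sum over $k<n$ to $O(T/(\kappa^2d'))$. This is $O(sT)$, because $\kappa^{-2}\lesssim d/r$.

For the second term, the matrix $\Gamma$ of the model $A_z$ is within $O(s\varrho|y|)$ of its value at $\varrho=0$. At $\varrho=0$, its first block is $s(\Gamma_0+\kappa A_0^{-1}/2)$. So \eqref{eq:cov} gives
\[
\sum_{k<n}\E\langle y,\theta_k^{(1)}\rangle^2\lesssim sT(1+\varrho|y|^3)+s|y|^2\log(en)\lesssim sT,
\]
where we used $|y|^2\lesssim T^{1/4}$. Thus \eqref{eq:KL} is $O(\varrho^2sT)=O(c^2)$. It is at most $1/2$ when $c$ is small.

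\medskip\noindent\textbf{4. Separation.} The subspace $\R^q\oplus\R z$ is invariant under $A_z$, $A_z^\top$ and $S$. In the natural basis of this subspace, their restrictions do not depend on $z$. So the lower left block of $\Sigma_z=A_z^{-1}SA_z^{-\top}$ equals $z\psi^\top$, for a vector $\psi$ that does not depend on $z$. Expanding in $\varrho$ gives
\begin{equation}\label{eq:psi}
\psi=-\varrho\big\{s(y^\top w)w+s\kappa A_0^{-2}y+A_0^{-1}y/d'\big\}+O(s\varrho^2|y|^2).
\end{equation}
The first term in braces has norm at least $s\sqrt q/2$. If $q=1$, all three terms are positive numbers. If $q\ge2$, then $\kappa\le1/4$ and $1/d'\le2s\kappa^4$, so the other two terms have total norm at most $s(\kappa^{1/2}+2\kappa^{7/2})\le0.52\,s$. In either case the braces have norm at least $s\sqrt q/10$. The remainder in \eqref{eq:psi} is $O(cs\varrho)$. Hence $|\psi|\gtrsim s\varrho\sqrt q$ when $c$ is small.

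Given an estimator $\tilde\Sigma$ with lower left block $\tilde\Sigma_{21}$, estimate the signs of $z$ by those of $\tilde\Sigma_{21}\psi$. If $N$ signs are wrong, then
\[
\|\tilde\Sigma-\Sigma_z\|\ge\Big|\tilde\Sigma_{21}\frac{\psi}{|\psi|}-|\psi|z\Big|\ge|\psi|\sqrt{N/d'}\ge|\psi|N/d' .
\]
By Assouad's lemma, the worst-case risk is at least $|\psi|/4\gtrsim s\min\{1,\beta\}\sqrt{\log(e+\Lambda)}$.

\subsection{The second term}
If $\alpha\le\beta$, or if $n$ is bounded, the first bound already implies the second. So assume that $n$ is large and $d\ge r>n^{2a-1}$.

Let $G(\theta,x)=\theta+x$ and $x_0=0$, and let $\theta_0$ be the first coordinate vector. The last $d-1$ coordinates of $x_k$ are independent $N(0,1/(d-1))$ variables. Independently of them, the first coordinate equals each of $\pm1$ with probability $p(\theta_{k-1})/2$, and is zero otherwise. With $\varpi=\min\{s,c\sqrt\eta\}$, compare the two models
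\[
p_0(\theta)=\varpi,\qquad p_1(\theta)=\min\{\varpi,|\theta|\}.
\]
Both functions are $1$-Lipschitz, and both models have $h(\theta)=\theta$. Both belong to $\mathcal P(d,r)$, with $V=1+|x|$. Their values of $\Sigma_{11}$ are $\varpi$ and $0$.

The two trajectories can be coupled to agree for as long as $|\theta_k|\ge\varpi$. For $k\ge1$, the last $d-1$ coordinates of $\theta_k$ have law $N(0,\sigma_k^2I/(d-1))$, where $\sigma_k^2=(1-\eta_k)^2\sigma_{k-1}^2+\eta_k^2$ and $\sigma_0=0$. By the scalar case of \eqref{eq:cov}, together with $\sigma_k\ge\eta_k$, we have $\sigma_k^2\gtrsim\eta_k$. For small $c$, therefore,
\[
\PP\Big(\min_{k\le n}|\theta_k|<\varpi\Big)\le n\,\PP\Big(\chi^2_{d-1}\le\frac{d-1}2\Big)\le ne^{-(d-1)/16}\le\frac12 .
\]
The two laws are thus within $1/2$ in total variation. The two-point argument gives a worst-case risk of at least $\varpi/8\gtrsim s\min\{1,\alpha\}$.\qed

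\section{Proof of Theorem~\ref{th:gen}}
With $\Pi=0$ we have $\hat\Psi=\hat\Psi_b$. Neither \eqref{eq:long} nor the first claim of Lemma~\ref{lem:win} uses symmetry. Together with $\PP(\cG^c)\lesssim\epsilon$ and clipping, they give
\[
\E\|\hat\Sigma_n-\Sigma\|\lesssim s\min\{1,\beta\sqrt b+\epsilon\}.
\]
Since $b\lesssim\log(e+T/r)$, the upper bound follows.

For the lower bound, repeat Appendix~\ref{sec:D} with $\Lambda=T/r$, and with the upper right block of $A_z$ set to zero. The hypothesis $d\ge\log(e+T/r)$ ensures that $d\ge2$ and $q\le d/2$. The inequality $\Lambda\le d/r$ was used in only two other places: for the first term in braces in Step 3, and for the term $A_0^{-1}y/d'$ in \eqref{eq:psi}. Both terms come from the upper right block and are now absent. We obtain the lower bound $s\min\{1,\beta\}\sqrt{\log(e+T/r)}$. The bound $s\min\{1,\alpha\}$ carries over because $\mathcal P(d,r)\subset\mathcal P^+(d,r)$.\qed

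\end{document}
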